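\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{claim}{Claim}

\newcommand{\eps}{\varepsilon}
\newcommand{\Tm}{T_{\mathrm{mix}}}
\newcommand{\pG}{G^*}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\bd}{bd}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{The worst-case mixing time of randomly perturbed connected graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

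\begin{abstract}
Let $\pG$ be the union of a connected $n$-vertex graph $G$ and the random graph $G(n,\eps/n)$. Krivelevich, Reichman and Samotij proved that if $\eps$ and the degeneracy $D$ of $G$ are constants, then the lazy random walk on $\pG$ typically mixes in $O(\log^2 n)$ steps. We determine the order of the mixing time for the worst base graph, for every $D$ and every $\eps$ with $1/n\ll\eps\le1$. For constant $\eps$ it is
\[
\min\{D,\log n\}\log^2n+\frac{D\log n}{\log (eD)}.
\]
With no restriction on the connected graph $G$ it is $n/\eps+n^{1/2}/\eps^{5/2}$. In particular, adding linearly many random edges to any connected graph makes its mixing time $O(n)$.
\end{abstract}

\section{Introduction}

Fix a connected graph $G$ on a set $V$ of $n$ vertices. Let $R\sim G(n,p)$ be a binomial random graph on $V$, where $p=\eps/n$, and let
\[
\pG=G\cup R.
\]
We ask how slowly the lazy random walk on $\pG$ can mix. A graph is \emph{$D$-degenerate} if each of its subgraphs has minimum degree at most $D$. The main theorem of Krivelevich, Reichman and Samotij~\cite{KRS} says that for fixed $D$ and $\eps$, and every connected $D$-degenerate $G$, the mixing time $\Tm(\pG)$ is $O(\log^2n)$ asymptotically almost surely (a.a.s.). The constant in their proof is of order $D^4$. They also observed that some restriction on $G$ is needed: for two cliques of order $n/2$ joined by an edge, the mixing time after perturbation is $\Omega(n)$. In this paper we allow both $D$ and $\eps$ to depend on $n$, and we find the optimal bound.

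\subsection{Our results}

We first state the answer for constant $\eps$.

\begin{thm}\label{thm:fixed}
For every $\eps\in(0,1]$ there is a $C$ such that the following holds for all $1\le D=D(n)\le n$. If $G$ is connected and $D$-degenerate, then a.a.s.
\[
\Tm(\pG)\le C\left(\min\{D,\log n\}\log^2n+\frac{D\log n}{\log(eD)}\right).
\]
For large $n$, some such $G$ satisfies the reverse inequality, with $1/C$ in place of $C$, with probability at least $0.99$.
\end{thm}

Thus the worst mixing time grows like $D\log^2n$ until $D=\log n$. It then stays at $\log^3n$ until $D=\log^2n\log\log n$, and after that it is of order $D\log n/\log D$. The case $D=n$ shows that the two cliques above are extremal among all connected graphs, up to a constant factor.

Theorem~\ref{thm:fixed} is a special case of the next three results. From now on, $\eps=\eps(n)$ is any sequence with
\[
\eps\le1\qquad\text{and}\qquad\eps n\to\infty.
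\]
The second condition says only that the number of random edges tends to infinity. Logarithms are natural. Put
\[
\ell=\log(\eps n),\quad L=\frac{\ell}{\eps},\quad \Lambda=\log(eD),\quad \kappa=\min\Big\{\ell,\ \Lambda+\sqrt{\Lambda/\eps}\Big\},
\]
and define
\[
F(D)=\min\{D,L\}\,L^2+\frac{D\ell}{\eps^2\kappa},\qquad D^*=\eps n+\sqrt{n/\eps}.
\]

\begin{thm}\label{thm:main}
There is an absolute constant $C$ such that for every $D=D(n)$ and every connected $D$-degenerate graph $G$, a.a.s.\ $\Tm(\pG)\le C F(D)$.
\end{thm}

Once the degeneracy exceeds $D^*$, it stops mattering.

\begin{thm}\label{thm:all}
For every $\eta>0$ there is a $C$ such that for large $n$ and every connected graph $G$, with probability at least $1-\eta$,
\[
\Tm(\pG)\le \frac{CD^*}{\eps^2}=C\left(\frac n\eps+\frac{n^{1/2}}{\eps^{5/2}}\right).
\]
\end{thm}

The probability $1-\eta$ cannot in general be replaced by $1-o(1)$ here; see the remark in Section~\ref{sec:two}. Both upper bounds are optimal.

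\begin{thm}\label{thm:lower}
For every $\eta>0$ there is a $c>0$ such that for every integer $1\le D=D(n)\le D^*$ and large $n$, some connected $D$-degenerate graph $G$ satisfies $\Tm(\pG)\ge cF(D)$ with probability at least $1-\eta$.
\end{thm}

For $D\ge D^*$ we have $\kappa=\ell$ and $L^3=O(D^*/\eps^2)$, so $F(D)$ has order $D/\eps^2$. Hence, for all $D$, the worst mixing time over connected $D$-degenerate graphs has order
\[
F(\min\{D,D^*\}).
\]
For constant $\eps$ we have $D^*=\Theta(n)$, and this gives Theorem~\ref{thm:fixed}.

\subsection{Our techniques}

The proof in~\cite{KRS} uses the conductance bound of Fountoulakis and Reed~\cite{FR}. That bound squares the conductance, so it cannot give less than order $n^2$ for the two cliques. We work instead with electrical potentials and bound their degree-weighted $\ell^1$ norm. Level sets of potentials are connected. We show that large connected sets expand at rate $\Omega(\eps)$, and this controls the sparse part of $G$. To avoid losing a factor $\log(1/\eps)$ in this step, we count connected sets only up to a coarse approximation.

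On the dense part of $G$, this argument loses a factor $\kappa$. We recover it by a moment argument. The energy of a potential is a sum of nonnegative terms, one for each edge. The expected contribution of the random edges can be computed by inserting one more edge, and inserting an edge at a dense part changes the potential very little. This yields inequalities between consecutive high moments.

\subsection{Related work}

Addario-Berry and Lei~\cite{AL} proved the $O(\log^2 n)$ bound for the Newman--Watts small world, and~\cite{KRS} extended it to all connected base graphs of bounded degeneracy. Espuny D\'iaz, Morris, Perarnau and Serra~\cite{EMPS} showed that, for fixed $D$ and $\eps$, the time drops to $O(\log n)$ when the starting vertex is chosen uniformly. For graphs of bounded degree perturbed by a random perfect matching, see Hermon, Sly and Sousi~\cite{HSS}, and see~\cite{BHSS} for a weighted matching. We know of no earlier sharp bound in the present model for general base graphs with growing $D$ or vanishing $\eps$.

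Several of our tools are borrowed. Bounding mixing times through level sets of a Green function goes back to Lov\'asz and Kannan~\cite{LK}, and connectivity of these sets is exploited in~\cite{FR,AR}. Lemma~\ref{lem:growth} is in the spirit of Benjamini and Kozma~\cite{BK}. The decomposition into blobs and the idea of encoding connected sets are used in~\cite{KRS}. Our encoding adapts the enumeration of important separators~\cite{Marx,CLL}; for a related use of decompositions and sampling see~\cite{FM}. Lemma~\ref{lem:matrix} follows the approach to spectral sparsification of~\cite{SS}.

\subsection{Outline of the paper}

Section~\ref{sec:prelim} reduces the upper bounds to estimates on potentials. Section~\ref{sec:exp} treats connected sets and Section~\ref{sec:cores} treats dense subgraphs. Theorems~\ref{thm:main} and~\ref{thm:all} are proved in Section~\ref{sec:mix}, and Theorem~\ref{thm:lower} in Section~\ref{sec:lower}. Section~\ref{sec:end} contains concluding remarks.

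\section{Preliminaries}\label{sec:prelim}

The letters $C$ and $c$ denote positive absolute constants that may change between occurrences, and $n$ is large. Note that $\log n\le2L$ and $L=o(n)$. For $S\subseteq V$, we write $N(S)$ for its external neighborhood, $\partial S$ for its edge boundary, and $e(S)$ for the number of edges it spans. These refer to $\pG$ unless a subscript indicates otherwise. We write $\osc_A f=\max_Af-\min_Af$. A \emph{median} of $f$ on $A$ is a value of $f$ on $A$ with at most half of $A$ strictly above it and at most half strictly below it. By default $A=V$.

The lazy walk stays put with probability $1/2$ and otherwise moves to a uniform neighbor. Its transition matrix is $P$, and its stationary law is $\pi(v)=\deg(v)/\vol$, where $\vol=2e(V)$. The mixing time $\Tm$ is the least $t$ such that every $P^t(v,\cdot)$ is within total variation distance $1/4$ of $\pi$.

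By \cite[Section~2]{KRS}, a.a.s.
\begin{equation}\label{eq:sparse}
e_R(S)\le2|S|\qquad\text{for all }S\subseteq V.
\end{equation}
Write $\pG+xy$ for $\pG$ with the edge $xy$ included, so that $\pG+xy=\pG$ if this edge is already present. Every nonnegative function $\Phi$ of the graph satisfies
\begin{equation}\label{eq:mecke}
\Ex\big[\Phi(\pG)\one_{xy\in\pG}\big]\ge\Ex\big[\Phi(\pG)\one_{xy\in R}\big]=p\,\Ex\,\Phi(\pG+xy).
\end{equation}

\paragraph{Networks.} For a connected network with conductances $c_{vw}$, let
\[
\cL f(v)=\sum_wc_{vw}(f(v)-f(w)),\qquad \cE(f)=\sum_{\{v,w\}}c_{vw}(f(v)-f(w))^2.
\]
Edges of graphs have conductance one. The \emph{potential} $h_{ab}$ is the solution of $\cL h=\delta_a-\delta_b$. It is defined up to an additive constant. Effective resistance is denoted by $r$. We use the following standard facts; see~\cite{LyP} for background.

\begin{enumerate}[(E1)]
\item Resistance is a metric, and it does not increase when edges are added. We have
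\[
r(a,b)=h_{ab}(a)-h_{ab}(b)=\osc h_{ab}=\max_f\frac{(f(a)-f(b))^2}{\cE(f)}.
\]
Also $h_{ab}(x)-h_{ab}(y)=h_{xy}(a)-h_{xy}(b)$, so this difference is at most $\min\{r(a,b),r(x,y)\}$ in absolute value.

\item The drops of $f$ along the edges leaving a set $S$, weighted by conductance, sum to $\sum_S\cL f$. For a level set $S=\{h_{ab}\ge t\}$ the drops are positive and this sum is at most $1$. Each component of $S$ contains $a$, so $S$ is connected or empty. If $f$ is $h_{ab}$ truncated to an interval of length $t$, then $\cE(f)\le f(a)-f(b)\le t$.

\item Let $\nu_y$ be the law of the first vertex of a set $B$ visited by the walk from $y$, so that $\nu_y=\delta_y$ for $y\in B$. The \emph{reduced conductances} $c^B_{xz}=\sum_yc_{xy}\nu_y(z)$ on $B$ are symmetric, and $\sum_{z\ne x}c^B_{xz}=1/r(x,B\setminus\{x\})$. If $\cL f=0$ outside $B$, then $f(y)=\nu_y(f)$ and, for every $g$,
\[
\sum_{x\in B}g(x)\cL f(x)=\frac12\sum_{x,z\in B}c^B_{xz}(f(x)-f(z))(g(x)-g(z)).
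\]
Every $f$ satisfies $\cE(f)\ge\frac12\sum_{x,z\in B}c^B_{xz}(f(x)-f(z))^2$.

\item Insert a unit edge $xy$, and mark the new quantities by primes. Then $\cL'f'=\cL f$ for
\[
f'=f-\iota\, h_{xy},\qquad \iota=\frac{f(x)-f(y)}{1+r(x,y)},
\]
as one sees by substitution. If $x\in B$, then decomposing the walk into excursions from $y$ gives $\nu_y'\ge\nu_y/(1+r(y,B))$. When we pass from $\pG$ to $\pG+xy$ and the edge is already present, we take $\iota=0$.
\end{enumerate}

Peres and Sousi~\cite[Theorem~1.1]{PS} (see also Oliveira~\cite{Ol}) proved that the mixing time of a lazy reversible chain is at most $C$ times the largest expected hitting time of a set of stationary measure at least $1/4$. This has the following consequence.

\begin{lemma}\label{lem:mix}
We have $\Tm(\pG)\le C(1+\Psi)$, where
\[
\Psi=\max_{a,b}\min_{z\in\mathbb R}\sum_{vw\in E(\pG)}\big(|h_{ab}(v)-z|+|h_{ab}(w)-z|\big).
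\]
\end{lemma}

\begin{proof}
For the optimal $z$, the row vector $m(v)=2\deg(v)(h_{ab}(v)-z)$ satisfies $m(I-P)=\delta_a-\delta_b$ and $\|m\|_1\le2\Psi$. Thus $\sum_{s<t}(\delta_a-\delta_b)P^s=m-mP^t$ has $\ell^1$ norm at most $4\Psi$. Averaging over $b\sim\pi$ gives $t^{-1}\sum_{s<t}P^s(a,A)\ge\pi(A)-2\Psi/t$ for all $a$ and $A$. Let $t=\lceil16\Psi\rceil$. A set with $\pi(A)\ge1/4$ is then hit within $t$ steps with probability at least $1/8$ from every start, so its expected hitting time is at most $8t$.
\end{proof}

\begin{lemma}\label{lem:edges}
Let $E'\subseteq E(\pG)$, and let $h=h_{ab}$ be normalized so that $h(b)\le0\le h(a)$. Then
\[
\sum_{vw\in E'}\big(|h(v)|+|h(w)|\big)\le C\log n+4\int_0^\infty\big(e_{E'}(\{h\ge t\})+e_{E'}(\{h\le-t\})\big)\,dt.
\]
\end{lemma}

\begin{proof}
The positive parts sum to the integral over $0<t\le n$ of the $E'$-degree sum of $\{h\ge t\}$. An edge meeting $\{h\ge t\}$ either lies in $\{h\ge t/2\}$ or leaves $\{h\ge t\}$ with a drop exceeding $t/2$. By (E2), there are at most $\min\{n^2,2/t\}$ edges of the second kind. Integrate, and treat the negative parts in the same way.
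\end{proof}

We need two more published results. The first is the intrinsic-dimension Bernstein inequality of Minsker~\cite{Mi}, in the form given in \cite[Theorem~7.7.1]{Tr}.

\begin{thm}\label{thm:bern}
Let $Y_i$ be independent centered symmetric random matrices with $\|Y_i\|\le\xi$ and $\sum_i\Ex Y_i^2\preceq W$. Put $v=\|W\|$. For $t\ge\sqrt v+\xi/3$,
\[
\Pr\Big(\lambda_{\max}\Big(\sum_iY_i\Big)\ge t\Big)\le\frac{4\tr W}{v}\exp\left(-\frac{t^2/2}{v+\xi t/3}\right).
\]
\end{thm}

\begin{thm}[{\cite[Corollary~1]{Kr}}]\label{thm:expander}
A.a.s.\ $G(m,2/m)$ has a subgraph with at least $cm$ vertices, maximum degree at most $C$, and vertex expansion at least $c$.
\end{thm}

\section{Expansion of connected sets}\label{sec:exp}

Fix a rooted spanning tree $T$ of $G$, and put
\[
k=\lceil2^{16}/\eps\rceil,\qquad s_0=\lceil3k\ell\rceil=\Theta(L).
\]
Split $T$ into edge-disjoint subtrees $T_1,\dots,T_m$, each with between $k$ and $3k-2$ edges. To do so, repeatedly take a lowest vertex with at least $k$ edges below it, and cut off branches at this vertex until at least $k$ edges have been cut. At the end, attach the leftover edges to the last piece.

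Assign each non-root vertex to the piece containing the edge to its parent, and assign the root to a piece containing it. This partitions $V$ into \emph{blobs} $V_i\subseteq V(T_i)$ with $k\le|V_i|\le3k$. In particular, $n/(3k)\le m\le\eps n$. For $S\subseteq V$, define
\[
I(S)=\{i:V_i\cap S\ne\emptyset\},\qquad\psi(S)=|N(S)|+|I(S)|.
\]

\begin{lemma}\label{lem:count}
Consider any graph on $V$, a vertex $v$ and an integer $q$. As $S$ ranges over the connected sets containing $v$ with $\psi(S)\le q$, the set $I(S)$ takes at most $8^q$ values.
\end{lemma}

\begin{proof}
The function $\psi$ is integer-valued and submodular. Among the supersets of a set $A$, it therefore has a unique largest minimizer $\overline A$. Every proper superset of $\overline A$ has a strictly larger value of $\psi$. If $A\subseteq\overline S$, then $\psi(\overline A\cap\overline S)\ge\psi(\overline A)$. Submodularity then gives $\psi(\overline A\cup\overline S)\le\psi(\overline S)$, so $\overline A\subseteq\overline S$.

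Order $V$, and start with $A=\overline{\{v\}}$. As long as $N(A)$ contains a vertex that has not been rejected, take the first such vertex $w$ and ask whether $w\in\overline S$. If so, replace $A$ by $\overline{A\cup\{w\}}$. Otherwise reject $w$.

At all times $A\subseteq\overline S$ and $\psi(A)\le\psi(\overline S)\le q$. Each positive answer increases $\psi(A)$, and each rejected vertex lies in $N(\overline S)$. So there are at most $2q$ questions, and at most $4^q$ possible final sets $A$. The final set contains $S$, because $S$ is connected. Hence $I(S)$ is a subset of $I(A)$, which has at most $q$ elements.
\end{proof}

Define $\bd(S)=|N(S)|+|\partial_{T\cup R}S|$.

\begin{prop}\label{prop:exp}
A.a.s.\ every set $S$ that is connected in $\pG$ and has $s_0\le|S|\le n/2$ satisfies $\bd(S)\ge|S|/(12k)$.
\end{prop}

\begin{proof}
Suppose that $S$ is a counterexample. Let $I=I(S)$, $q=|I|$ and $J=\{i:V_i\subseteq S\}$, and write $V_I$ and $V_J$ for the corresponding unions of blobs. Then $q\ge|S|/(3k)\ge\ell$, so $\bd(S)<q/4$ and $\psi(S)\le2q$. Every $T_i$ with $i\in I\setminus J$ contains an edge of $\partial_TS$, so $|I\setminus J|<|S|/(12k)$. It follows that
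\begin{equation}\label{eq:IJ}
|J|\ge3q/4\qquad\text{and}\qquad|V_I|\le5n/8.
\end{equation}
Moreover, the number $X$ of edges of $R$ between $V_J$ and $V\setminus V_I$ is at most $q$.

For a fixed $I$, let $\cA_I(j)$ be the event that some connected set $S$ contains a whole blob and has $I(S)=I$ and $\psi(S)\le j$. Apply Lemma~\ref{lem:count} to one fixed vertex of each blob. This shows that, for every outcome of $R$, at most $m8^j$ of the events $\cA_I(j)$ hold. Hence
\begin{equation}\label{eq:sumA}
\sum_I\Pr(\cA_I(3q))\le m2^{9q}.
\end{equation}

Now fix $J\subseteq I$ satisfying~\eqref{eq:IJ}, with $|I|=q$. There are $\mu\ge qkn/4$ pairs between $V_J$ and $V\setminus V_I$, so $p\mu\ge2^{14}q$. Suppose that $\cA_I(2q)\cap\{X\le q\}$ holds and we add any $q$ of these pairs to $R$. Then $\mathcal B=\cA_I(3q)\cap\{X\le2q\}$ holds afterwards. Summing over the $q$-sets $E'$ of such pairs,
\[
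p^q\binom\mu q\Pr\big(\cA_I(2q),\,X\le q\big)\le\sum_{E'}\Pr(E'\subseteq R,\ \mathcal B)\le\binom{2q}q\Pr(\cA_I(3q)).
\]
Thus $\Pr(\cA_I(2q),\,X\le q)\le2^{-12q}\Pr(\cA_I(3q))$. Sum over the at most $2^q$ choices of $J$, and use~\eqref{eq:sumA}. The probability that a counterexample exists is at most $\sum_{q\ge\ell}m4^{-q}=o(1)$.
\end{proof}

\begin{lemma}\label{lem:growth}
Assume~\eqref{eq:sparse}. Let $f\colon V\to\mathbb R$ and $t>0$. Suppose that each set $S=\{f\ge t'\}$ with $0<t'\le t$ satisfies $\bd(S)\ge|S|/(12k)$ and $\sum_S\cL f\le\Phi$. If $\{f\ge t\}$ is nonempty, then
\[
|\{f\ge t\}|\le \frac{C\Phi}{\eps^2t}.
\]
\end{lemma}

\begin{proof}
Put $\sigma(S)=|S|+e_{T\cup R}(S)$, so that $|S|\le\sigma(S)\le4|S|$. Consider one of the level sets $S$. At most $\bd(S)/4$ edges of $\partial S$ have a drop exceeding $4\Phi/\bd(S)$. Lower the level by $4\Phi/\bd(S)\le Ck\Phi/\sigma(S)$. The new level set contains all but $\bd(S)/4$ vertices of $N(S)$, and it spans all but $\bd(S)/4$ edges of $\partial_{T\cup R}S$. So $\sigma$ increases by at least $\bd(S)/2\ge\sigma(S)/(96k)$.

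Start at level $t$ and repeat this step until the level is no longer positive. The total decrease is bounded by a geometric series, which gives $t\le Ck^2\Phi/|\{f\ge t\}|$.
\end{proof}

\begin{cor}\label{cor:pot}
There is an absolute constant $C_1$ such that, with $t_0=C_1/(\eps^2s_0)$, a.a.s.\ every potential $h=h_{ab}$ with median $0$ has the following properties.
\begin{enumerate}[(i)]
\item We have $|\{h\ge t\}|\le C_1/(\eps^2t)$ whenever $0<t\le t_0$, and $|\{h\ge t\}|<s_0$ whenever $t>t_0$. The same holds for $-h$.
\item We have $\max|h|\le CL$.
\item If $a$ and $b$ have degree at least $2s_0$, then $\|h\|_1\le C\ell/\eps^2$.
\end{enumerate}
\end{cor}

\begin{proof}
By (E2), Proposition~\ref{prop:exp} and Lemma~\ref{lem:growth}, we have $|\{h\ge t\}|\le C_1/(\eps^2t)$ whenever $t>0$ and this set has at least $s_0$ elements. We may take $C_1\ge1$. This gives (i).

By (E2), lowering the level by one adds a vertex to any nonempty proper level set. Hence $h(a)\le s_0+t_0\le CL$, and (ii) follows by symmetry.

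In (iii), the drops along the edges at $a$ are nonnegative and sum to one. So at least $s_0$ neighbors of $a$ have $h\ge h(a)-1/s_0$. Thus $h(a)\le2t_0$, and likewise $h(b)\ge-2t_0$. Finally,
\begin{equation}\label{eq:int}
\int_0^{2t_0}\min\Big\{n,\frac{C}{\eps^2t}\Big\}\,dt\le\frac{C\ell}{\eps^2}.\qedhere
\end{equation}
\end{proof}

\section{Dense cores}\label{sec:cores}

In this section, $H\subseteq V$ is a fixed nonempty set such that $G[H]$ has minimum degree at least $d$, and $\beta=|H|/n$. Write $\bar f$ for the mean of $f$ on $H$, and $\cE_H$ for the energy in $G[H]$. Put
\[
\cV(f)=\sum_{x\in H}(f(x)-\bar f)^2,\qquad\|f\|_H=\sum_{x\in H}|f(x)-\bar f|.
\]
We are interested in
\[
\rho=\max_{x,x'\in H}r(x,x')\qquad\text{and}\qquad M=\max_{a,b\in V}\|h_{ab}\|_H.
\]
The maximum defining $M$ is attained with $a,b\in H$. Indeed, take $B=H$ in (E3). By (E1), $h_{ab}$ agrees on $H$, up to a constant, with $\sum_{z,z'}\nu_a(z)\nu_b(z')h_{zz'}$.

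We shall prove two bounds on $M$. In both we assume that
\begin{equation}\label{eq:d}
d\ge C_0\ell^2/\eps.
\end{equation}
Here $C_0$ is a large absolute constant, chosen after all the other constants of this section. Under~\eqref{eq:d} we have $d\ge4s_0$ and $n/d\le\eps n$.

\begin{prop}\label{prop:small}
Under~\eqref{eq:d}, a.a.s.\ $M\le C(1+\beta\ell)/\eps^2$.
\end{prop}

\begin{prop}\label{prop:large}
Under~\eqref{eq:d}, if $\beta\ge1/\ell$ and $\eps\ge1/\ell^2$, then a.a.s.
\[
M\le\frac{C\ell}{\eps(\eps+\beta)\log d}.
\]
\end{prop}

\subsection{Resistances}

The first two lemmas do not require~\eqref{eq:d}.

\begin{lemma}\label{lem:matrix}
Let $\alpha,\theta\in(0,1]$. Let $v_i$ be independent random vectors, each of which is a difference of two probability measures on $H$. Suppose that
\[
\sum_i\Ex\, v_i(f)^2\ge\alpha\cV(f)\ \text{ for all $f$},\qquad\sum_i\Pr(v_i\ne0)\le\alpha|H|.
\]
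Then, with probability at least $1-C(|H|/d)e^{-c\alpha d}$, every $f$ satisfies
\[
\cE_H(f)+\theta\sum_iv_i(f)^2\ge\frac12\big(\cE_H(f)+\theta\alpha\cV(f)\big)\ge\frac{\theta\alpha d}{16}(\osc_Hf)^2.
\]
\end{lemma}

\begin{proof}
For $x\in H$, average the inequality $(f(x)-\bar f)^2\le2(f(x)-f(w))^2+2(f(w)-\bar f)^2$ over $d$ neighbors $w\in H$. This gives
\[
(f(x)-\bar f)^2\le\frac{2}{\theta\alpha d}\big(\cE_H(f)+\theta\alpha\cV(f)\big),
\]
and the second inequality of the lemma follows.

Give the functions of mean zero on $H$ the Euclidean structure $Q(f)=\cE_H(f)+\theta\sum_i\Ex\,v_i(f)^2$. Let $X_i$ be the operator of rank at most one that represents the form $\theta v_i(f)^2$. By the bound just proved, $\|X_i\|=\tr X_i\le\xi:=8/(\alpha d)$. Also $\sum\Ex X_i\preceq I$ and $\sum\Ex\tr X_i\le8|H|/d$. We may assume that $\xi\le1/16$, since otherwise the probability bound is vacuous.

Apply Theorem~\ref{thm:bern} with $Y_i=\Ex X_i-X_i$, $t=1/2$ and $W=\xi(\sum\Ex X_i+\Pi)$, where $\Pi$ is any orthogonal projection of rank one. Here $\xi\le\|W\|\le2\xi$ and $\tr W/\|W\|\le1+8|H|/d$. So, with the stated probability, $\cE_H(f)+\theta\sum v_i(f)^2\ge Q(f)/2$ for all $f$.
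\end{proof}

\begin{lemma}\label{lem:direct}
With probability at least $1-C(|H|/d)e^{-c\eps\beta d}$, the following hold.
\begin{enumerate}[(i)]
\item $\rho\le C/(\eps\beta d)$.
\item Every potential $h$ with median $0$ on $H$ satisfies $|\{x\in H:|h(x)|\ge t\}|\le C/(\eps\beta t)$ for all $t>0$.
\item $M\le C\log(e|H|/d)/(\eps\beta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Use Lemma~\ref{lem:matrix} with $\theta=1$, $\alpha=p|H|=\eps\beta$, and the vectors $\one_{xy\in R}(\delta_x-\delta_y)$ for $\{x,y\}\subseteq H$. It gives $\cE(f)\ge c\eps\beta d(\osc_Hf)^2$, which implies (i), and also $\cE(f)\ge\eps\beta\cV(f)/4$.

Let $f=\min\{h_+,t\}$. Then $\cE(f)\le t$. Since $f$ vanishes on at least half of $H$, we have $\cV(f)\ge\frac12t^2|\{x\in H:h(x)\ge t\}|$. This and the same argument for $-h$ prove (ii).

Finally, $\|h\|_H\le2\sum_H|h|$, and $|h|\le\rho$ on $H$ by (E1). Integrating $\min\{|H|,C/(\eps\beta t)\}$ over $0<t\le\rho$ gives (iii).
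\end{proof}

For the rest of the section we assume~\eqref{eq:d}. We write $R=R_1\cup R_2$, where $R_1$ and $R_2$ are independent copies of $G(n,p')$ and $p/2\le p'\le p$.

\begin{lemma}\label{lem:typical}
There are absolute constants $\gamma\in(0,1)$ and $C$ such that the following increasing event $\cU$ holds a.a.s.: at least $\gamma n$ vertices $y$ satisfy $r(y,H)\le C/\eps$.
\end{lemma}

\begin{proof}
Since $pk^2=o(1)$, two given blobs are joined in $R_1$ with probability at least $pk^2/4\ge2/m$. By Theorem~\ref{thm:expander}, the resulting graph on the blobs a.a.s.\ contains an expander $Q$ of bounded degree whose blobs cover a set $U$ of at least $\gamma n$ vertices.

Choose a vertex $v_i$ in each blob. Each edge $ij$ of $Q$ gives a path from $v_i$ to $v_j$ of length at most $6k+1$, made of edges of $T_i\cup T_j$ and one edge of $R_1$. Every edge lies on at most $C$ of these paths. Hence $\sum_{ij\in Q}(f(v_i)-f(v_j))^2\le Ck\cE(f)$. By Cheeger's inequality, the left-hand side is at least $c(f(v_{i'})-f(v_{j'}))^2$ for any two vertices $i',j'$ of $Q$. So all resistances within $U$ are at most $Ck$.

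Finally, $U$ meets $H$ or is joined to it in $R_2$, except with probability at most $e^{-c\eps d}$.
\end{proof}

Given $\tau>0$, form a network $G^+$ by adding to $\pG$ a vertex $\dagger$, joined to each vertex of $V$ by conductance $1/\tau$. A superscript $+$ refers to this network. In particular, $\rho^+=\max_{x,x'\in H}r^+(x,x')$. The next lemma will show that inserting a typical edge at $H$ has little effect.

\begin{lemma}\label{lem:gentle}
Suppose that $\beta\le\gamma/4$. For every $\tau$, the following event $\cG$ has probability at least $1-e^{-\ell^2}$: all but at most $\gamma n/4$ vertices $y\in V\setminus H$ satisfy
\[
\frac{\rho^+}{1+r^+(y,H)}\le\frac C{\eps d}.
\]
\end{lemma}

\begin{proof}
For $s=1,2$, obtain $G_s^+$ from $G^+$ by keeping, between $H$ and $V\setminus H$, only the edges of $G\cup R_s$. Let $r_s$ denote its resistance. For $y\notin H$,
\[
\frac1{r^+(y,H)}\le\frac1{r_1(y,H)}+\frac1{r_2(y,H)}.
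\]
To see this, take in each $G_s^+$ the function of least energy that equals $1$ at $y$ and $0$ on $H$. The minimum of these two functions has energy in $G^+$ at most the sum of their energies.

Put $\theta_s(y)=1/(1+r_s(y,H))$. It follows that $1/(1+r^+(y,H))\le\theta_1(y)+\theta_2(y)$. Let $\vartheta_s$ be the $\lceil\gamma n/8\rceil$-th largest value of $\theta_s$ on $V\setminus H$. By symmetry, it is enough to prove that $\rho^+\le C/(\eps d\vartheta_1)$ with probability at least $1-e^{-\ell^2}/2$.

Expose $R_1$, and expose all of $R_2$ except its edges between $H$ and $V\setminus H$. This determines $G_1^+$. Each $y\notin H$ has an $R_2$-edge to $H$ independently, with probability at least $p|H|/4$. Let $j=\lceil\gamma\eps|H|/200\rceil$. By Chernoff's inequality, with probability at least $1-e^{-c\eps d}$ there are $2j$ such vertices $y_1,\dots,y_{2j}$ with $\theta_1(y_i)\ge\vartheta_1$. Condition on these vertices, and choose at each $y_i$ a uniformly random $R_2$-edge $y_ix_i$ to $H$. The vertices $x_i$ are independent and uniform in $H$.

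Attach a new leaf $i$ to each $y_i$ in $G_1^+$, and reduce this network to $B=H\cup\{1,\dots,2j\}$. The reduced conductances do not depend on the $x_i$. Those at a leaf sum to at least $\vartheta_1$, by (E3). Take a maximum cut of the weighted graph on the leaves, and let $I$ consist of $j$ leaves from its larger side. Then each $i\in I$ has conductance at least $\vartheta_1/2$ to $B\setminus I$.

Extend a function $f$ on $G^+$ to the leaves by $f(i)=f(x_i)$. Its energy in the network with leaves is at most $2\cE^+(f)$. By (E3) and Jensen's inequality,
\[
2\cE^+(f)\ge\sum_{i\in I}\sum_{z\in B\setminus I}c^B_{iz}(f(i)-f(z))^2\ge\frac{\vartheta_1}2\sum_{i\in I}\big(f(x_i)-\mu_i(f)\big)^2,
\]
where the $\mu_i$ are probability measures on $H$ that depend only on $(x_{i'})_{i'\notin I}$.

Condition on these vertices as well. Since $\Ex(f(x_i)-\mu_i(f))^2\ge\cV(f)/|H|$, Lemma~\ref{lem:matrix} applies to $v_i=\delta_{x_i}-\mu_i$, $i\in I$, with $\theta=\vartheta_1$ and $\alpha=j/|H|\ge c\eps$. It gives $5\cE^+(f)\ge c\vartheta_1\eps d(\osc_Hf)^2$ for all $f$, which is the required bound on $\rho^+$. The total failure probability is at most $C\eps ne^{-c\eps d}\le e^{-\ell^2}/2$, by~\eqref{eq:d}.
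\end{proof}

\subsection{Small cores}

\begin{proof}[Proof of Proposition~\ref{prop:small}]
By Corollary~\ref{cor:pot}(iii), we may fix $\tau=C_2\ell/\eps^2$ so that a.a.s.\ $\|h_{ab}\|_1\le\tau/2$ for all $a,b\in H$, where $h_{ab}$ has median $0$. Then $M\le\tau$, so we may assume that $\beta\le\gamma/4$. Put
\[
A=(1+\beta\ell)/\eps^2,\qquad\mathcal R=(\cL+1/\tau)^{-1},\qquad u=\mathcal R\one_H.
\]
The matrix $\mathcal R$ is symmetric and nonnegative, and its rows sum to $\tau$. Hence $0\le u\le\tau$ and $\sum_Vu=\beta\tau n$. Also $\cL u=\one_H-u/\tau$, so $u$ attains its maximum in $H$.

\medskip\noindent\emph{Step 1: a.a.s.\ $M\le8\max u$.}
Let $h=h_{ab}$ attain $M$, with $a,b\in H$. Put $g=\mathcal R(\delta_a-\delta_b)=h-\mathcal Rh/\tau$. Then $\|g\|_1\le2\|h\|_1\le\tau$ and $\cL(h-g)=g/\tau$. The function $g/\tau$ has sum zero, so it is a combination of functions $\delta_x-\delta_y$ with nonnegative coefficients of total at most $1/2$. Thus $\|h-g\|_H\le M/2$. Moreover, $\|g\|_H\le2\sum_H|g|\le2(u(a)+u(b))$. Hence $M\le M/2+4\max u$.

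\medskip\noindent\emph{Step 2: a.a.s.\ $\min_Hu\le CA$.}
Let $z$ be a median of $u$, so that $z\le2\beta\tau$. Consider $S=\{u\ge t\}$, where $z<t\le\min_Hu$. This set contains $H$, has at most $n/2$ elements, and satisfies $\sum_S\cL u\le|H|$. The sum of $\cL u$ over any component of $S$ is positive, so every component meets $H$. Therefore $S$ becomes connected when $H$ is made into a clique, and this change does not affect $\bd(S)$.

Apply Proposition~\ref{prop:exp} to the base graph with this clique added, keeping the same tree $T$. Lemma~\ref{lem:growth}, with $f=u-z$ and $\Phi=|H|$, then gives $\min_Hu-z\le C/\eps^2$.

\medskip\noindent\emph{Step 3: a.a.s.\ $\osc_Hu\le CA$.}
Set $u(\dagger)=0$ and $B=H\cup\{\dagger\}$. Then $\cL^+u=\one_H-|H|\delta_\dagger$. Let $\nu_y$ be the hitting distribution on $B$ in $G^+$. Define
\[
w=(u-\textstyle\min_Hu)_+,\qquad q=\lceil\ell\rceil,\qquad\Sigma=\sum_{x\in H}w(x)^q,
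\]
and
\[
J_{xy}=\sum_{z\in B}\nu_y(z)\big(w(x)-w(z)\big)\big(w(x)^q-w(z)^q\big)\ge0.
\]
Apply (E3) with $f=u$ and $g=w^q$. Since $w$ is a nondecreasing $1$-Lipschitz function of $u$, we get
\begin{equation}\label{eq:energyA}
\Sigma\ge\frac12\sum_{x\in H}\ \sum_{y:\,xy\in\pG}J_{xy}.
\end{equation}

Suppose that $\cU\cap\cG$ holds. By Markov's inequality, at most $\gamma n/4$ vertices have $u(y)>4\beta\tau/\gamma$. So at least $\gamma n/4$ vertices $y\notin H$ satisfy all of
\[
r(y,H)\le \frac C\eps,\qquad u(y)\le CA,\qquad\frac{\rho^+}{1+r^+(y,H)}\le\frac C{\eps d}.
\]
Take such a $y$, and take $x\in H$ with $w(x)\ge C_3A$, where $C_3$ is a large constant. Mark the quantities for $\pG+xy$ by primes. By (E4) and (E1),
\[
\max_B|w'-w|\le\osc_H(u'-u)\le\frac{\tau\rho^+}{1+r^+(y,H)}\le\frac{C\tau}{\eps d}\le\frac Aq.
\]
The last inequality uses~\eqref{eq:d}. In particular, $w'(x)\ge(1-\frac1{4q})w(x)$.

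Since $\nu_y(u)=u(y)$, at least half of the mass of $\nu_y$ lies on vertices $z$ with $u(z)\le2u(y)$. These vertices satisfy $w'(z)\le CA\le w(x)/4$. Also $\nu_y'\ge c\eps\nu_y$, by (E4). Altogether,
\[
J_{xy}(\pG+xy)\ge c\eps\, w(x)^{q+1}.
\]

Multiply~\eqref{eq:energyA} by $\one_\cU$, take expectations and use~\eqref{eq:mecke}. As $\cU$ is increasing and $\eps^2A\ge1$, for large $C_3$ we obtain
\[
\Ex[\Sigma\one_\cU]\ge c\eps^2\,\Ex\Big[\one_{\cU\cap\cG}\sum_{x\in H,\ w(x)\ge C_3A}w(x)^{q+1}\Big]\ge2\,\Ex\Big[\one_{\cU\cap\cG}\sum_{x\in H,\ w(x)\ge C_3A}w(x)^q\Big].
\]
Consequently,
\[
\Ex[\Sigma\one_\cU]\le\tfrac12\Ex[\Sigma\one_\cU]+n(C_3A)^q+n\tau^qe^{-\ell^2}.
\]
Since $\tau\le C_2\ell A$, the last term is at most $nA^q$. Thus $\Ex[\Sigma\one_\cU]\le4n(C_3A)^q$.

At a vertex of $H$ maximizing $u$, the drops along the edges are nonnegative and sum to at most one. So $\Sigma\ge\frac d2(\osc_Hu-1)_+^q$. By Markov's inequality,
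\[
\Pr\big(\cU,\ \osc_Hu>e^2C_3A+1\big)\le\frac{8n}de^{-2q}\le\frac8{\eps n}=o(1).
\]
The three steps together prove the proposition.
\end{proof}

\subsection{Large cores}

\begin{proof}[Proof of Proposition~\ref{prop:large}]
The hypotheses give $\log n\le2\ell$ and $\eps\beta d\ge\max\{C_0\ell,d/\ell^3\}$. In particular, $\eps\beta d\ge d^{1/4}$. Define $\zeta$ by $\zeta^2=C/(\eps\beta d)$, where $C\ge1$ is the constant in Lemma~\ref{lem:direct}(i), and let $q=\lceil2\log_2n\rceil$. Then
\[
1/n\le\zeta^2\le1/(4q)\qquad\text{and}\qquad\log(1/\zeta)\ge c\log d.
\]
By Lemmas~\ref{lem:direct} and~\ref{lem:typical}, the increasing event $\cA=\cU\cap\{\rho\le\zeta^2\}$ holds a.a.s. On this event,
\begin{equation}\label{eq:theta}
\sum_{y\in V}\frac1{1+r(y,H)}\ge c(\eps+\beta)n.
\end{equation}

Fix $a,b\in H$. Normalize $h=h_{ab}$ to have mean zero on $H$, and put $Z=Z_{ab}=\sum_H|h|$. Let $\nu_y$ be the hitting distribution on $H$ in $\pG$. Define
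\[
\varphi(t)=\operatorname{sign}(t)\log\max\{1,n^3|t|\},\qquad\Delta(s,t)=(s-t)(\varphi(s)-\varphi(t))\ge0,
\]
and $J_{xy}=\sum_{z\in H}\nu_y(z)\Delta(h(x),h(z))$. On $\cA$ we have $|h|\le\zeta^2\le1$ everywhere, so (E3) gives
\begin{equation}\label{eq:energyB}
\sum_{x\in H}\ \sum_{y:\,xy\in\pG}J_{xy}=2\big(\varphi(h(a))-\varphi(h(b))\big)\le12\log n.
\end{equation}

\begin{claim}
If $\cA$ holds and $Z\ge1$, then every $y\in V$ satisfies
\[
\sum_{x\in H\setminus\{y\}}J_{xy}(\pG+xy)\ge\frac{cZ\log(1/\zeta)}{1+r(y,H)}.
\]
\end{claim}

\begin{proof}
Let $h^x$ be the potential in $\pG+xy$, also with mean zero on $H$. By (E4), it suffices to show that
\begin{equation}\label{eq:claim}
\sum_{x\in H\setminus\{y\}}\sum_{z\in H}\nu_y(z)\Delta(h^x(x),h^x(z))\ge cZ\log(1/\zeta).
\end{equation}
By (E4) and (E1), we have $|h^x-h|\le\zeta^2(|h(x)|+|h(y)|)$ on $H$. Put $\alpha=Z/|H|\ge1/n$. Note that $\Delta$ is symmetric, and that it increases when the interval between its arguments is enlarged.

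Suppose first that $|h(y)|\le\alpha/\zeta$. Fix $z$ in the support of $\nu_y$. By symmetry, assume that $h(z)\le0$. The vertices $x\in H$ with $h(x)\ge\alpha/4$ satisfy $\sum h(x)\ge Z/2-Z/4=Z/4$. None of them is $y$, since $y\in H$ forces $z=y$. For each such $x$, we have $|h^x-h|\le5\zeta h(x)$ on $H$, and $5\zeta h(x)\ge n^{-3}$. Therefore
\[
\Delta(h^x(x),h^x(z))\ge\Delta\big(h(x)/2,\,5\zeta h(x)\big)\ge\frac{h(x)}4\log\frac1{10\zeta}.
\]
Summing over $x$ and averaging over $z$ gives~\eqref{eq:claim}.

Otherwise, assume by symmetry that $s=h(y)>\alpha/\zeta$. At least half of the vertices $x\in H$ have $|h(x)|\le2\alpha\le2\zeta s$, and none of them is $y$. For such an $x$, and for $z\in H$ with $h(z)\ge s/2$, we have $h^x(x)\le3\zeta s\le6\zeta h(z)$ and $h^x(z)\ge h(z)/2$. Therefore
\[
\Delta(h^x(x),h^x(z))\ge\frac{h(z)}4\log\frac1{12\zeta}.
\]
Since $\nu_y(h)=s$, these $z$ satisfy $\sum\nu_y(z)h(z)\ge s/2$. As $|H|s\ge Z$, we again obtain~\eqref{eq:claim}.
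\end{proof}

On $\cA$, the coefficient $\iota$ in (E4) is at most $r(a,b)\le\zeta^2$ in absolute value. Inserting an edge therefore changes $Z$ by at most $\zeta^2M$. If $Z\ge M/2$, then
\[
Z(\pG+xy)^q\ge(1-2\zeta^2)^qZ^q\ge Z^q/2.
\]
Let $\Sigma=\sum_{a,b\in H}Z_{ab}^q$. The pairs with $Z_{ab}<M/2$ contribute at most $n^22^{-q}M^q\le M^q$ to $\Sigma$, and some pair has $Z_{ab}=M$. So the pairs with $Z_{ab}\ge M/2$ contribute at least $\Sigma/2$.

Multiply~\eqref{eq:energyB} by $Z_{ab}^q\one_\cA$, sum over $a$ and $b$, and take expectations. By~\eqref{eq:mecke}, the claim and~\eqref{eq:theta},
\[
12\log n\cdot\Ex[\Sigma\one_\cA]\ge c\eps(\eps+\beta)\log(1/\zeta)\cdot\Ex\big[M\Sigma\,\one_{\cA\cap\{M\ge2\}}\big].
\]
Let $A=C\log n/(\eps(\eps+\beta)\log(1/\zeta))$, with $C$ large; in particular $A\ge2$. Then $\Ex[\Sigma\one_{\cA\cap\{M>A\}}]\le\frac12\Ex[\Sigma\one_\cA]$, and hence $\Ex[\Sigma\one_\cA]\le2n^2A^q$. Since $\Sigma\ge M^q$, Markov's inequality gives $\Pr(\cA,\ M>4A)\le2n^24^{-q}=o(1)$.
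\end{proof}

\section{Mixing time}\label{sec:mix}

The \emph{$d$-core} of a graph is the vertex set that remains after repeatedly deleting vertices of degree less than $d$. Theorem~\ref{thm:main} follows from Lemma~\ref{lem:mix} and the case $G'=G$ of the next proposition.

\begin{prop}\label{prop:sub}
Let $G'$ be a $D$-degenerate spanning subgraph of the connected graph $G$, where $D\ge1$. A.a.s.\ every potential $h$ of $\pG$ with median $0$ satisfies
\[
\sum_{vw\in G'\cup R}\big(|h(v)|+|h(w)|\big)\le CF(D).
\]
\end{prop}

\begin{proof}
Let $d=\lceil\max\{C_0\ell^2/\eps,D/\kappa\}\rceil$, and let $H$ be the $d$-core of $G'$. Using the order of deletion and~\eqref{eq:sparse}, we see that every $S\subseteq V$ satisfies
\[
e_{G'\cup R}(S)\le|S|\min\{D+2,|S|\}\quad\text{and}\quad e_{G'\cup R}(S)\le(\min\{d,D\}+2)|S|+D|S\cap H|.
\]
In Lemma~\ref{lem:edges}, use the first bound for $t>t_0$ and the second for $t\le t_0$. By Corollary~\ref{cor:pot} and~\eqref{eq:int}, the sum to be estimated is at most
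\[
C\min\{D,L\}L^2+C\min\{d,D\}\frac\ell{\eps^2}+CD\sum_{x\in H}|h(x)|.
\]
The middle term is at most $CF(D)$, because $\min\{D,\ell L\}\,\ell/\eps^2\le\min\{D,L\}L^2$. So we may assume that $H\ne\emptyset$.

Since $|H|\ge4s_0$, Corollary~\ref{cor:pot}(i) shows that $|h|\le C/(\eps^2|H|)$ on at least half of $H$. Hence $|H||\bar h|\le2M+C/\eps^2$, and so $\sum_H|h|\le3M+C/\eps^2$. It remains to show that a.a.s.
\begin{equation}\label{eq:M}
M\le\frac{C\ell}{\eps^2\kappa}.
\end{equation}

If $\beta\le1/\kappa$, this follows from Proposition~\ref{prop:small}. Suppose that $\beta>1/\kappa$. Then $\beta\ge1/\ell$ and $\eps\beta d\ge C_0\ell$. If $\eps<1/\ell^2$, Lemma~\ref{lem:direct}(iii) gives a.a.s.\ $M\le C\ell^2/\eps\le C/\eps^2$, which suffices.

If $\eps\ge1/\ell^2$, we use Proposition~\ref{prop:large}. As $d\ge\max\{\ell,D/\ell\}$, we have $\log d\ge c\Lambda$. Moreover, $(\eps+\beta)\Lambda\ge\eps\kappa/4$. This is clear if $\kappa\le2\Lambda$. Otherwise $\kappa\le2\sqrt{\Lambda/\eps}$, and then $\beta\Lambda\ge\Lambda/\kappa\ge\eps\kappa/4$. This proves~\eqref{eq:M}.
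\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
In this proof, constants may depend on $\eta$. Let $d=\lceil KD^*\rceil$, where $K$ is a large constant. Then
\begin{equation}\label{eq:Dstar}
pd^2\ge K^2,\qquad pd\ge\eps^2,\qquad d\ge2s_0,\qquad F(d)\le Cd/\eps^2.
\end{equation}
Let $H$ be the $d$-core of $G$, and obtain $G'$ from $G$ by deleting the edges inside $H$. Then $G'$ is $d$-degenerate. If $H$ is empty, Theorem~\ref{thm:main} applies. Otherwise $\eps\beta d=p|H|d\ge K^2|H|/d$, so for large $K$ the conclusions of Lemma~\ref{lem:direct} hold with probability at least $1-\eta/3$.

Let $h$ be a potential with median $0$, and let $z$ be a median of $h$ on $H$. By symmetry, assume that $z\ge0$. We use this $z$ in Lemma~\ref{lem:mix}. By Lemmas~\ref{lem:edges} and~\ref{lem:direct}(ii), the edges inside $H$ contribute at most
\[
C\log n+C\int_0^\infty\min\Big\{|H|,\frac C{p|H|t}\Big\}^2dt\le\frac Cp\le\frac{Cd}{\eps^2}.
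\]
For $y\notin H$, put $\omega(y)=\min\{\deg_G(y),d\}$, and let $\Omega=\sum_{y\notin H}\omega(y)$. The order of deletion shows that $G'$ has at most $\Omega$ edges. By Proposition~\ref{prop:sub}, the remaining edges contribute at most $Cd/\eps^2+2(\Omega+2n)z$.

We may assume that $z>0$. The set $\{h\ge z\}$ has at least $d/2\ge s_0$ elements. By Corollary~\ref{cor:pot}(i), $z\le t_0$ and $nz\le Cn/(\eps^2d)\le Cd/\eps^2$. It remains to prove, when $\Omega>0$, that
\[
z\le C\sigma,\qquad\text{where }\sigma=\frac d{\eps^2\Omega}.
\]

Consider the Euclidean norm given by $Q(f)=\cE_G(f)+\eps^2\sum_Vf^2$, where $\cE_G$ is the energy in $G$. Averaging over the neighbors of $v$ gives $f(v)^2\le2Q(f)/(\eps^2\deg_G(v))$. Hence, for $x\in H$ and $y\notin H$, the functional $f\mapsto f(x)-f(y)$ has squared dual norm at most $8/(\eps^2\omega(y))$. Put
\[
\mu(y)=\frac{\omega(y)}\Omega,\qquad\xi_{xy}=\frac{\mu(y)\one_{xy\in R}}{p|H|},\qquad\Xi(f)=\sum_{x\in H,\ y\notin H}\xi_{xy}(f(x)-f(y)).
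\]
Then $\Ex\,\Xi(f)=\bar f-\mu(f)$. By independence and~\eqref{eq:Dstar},
\[
\Ex\|\Xi-\Ex\,\Xi\|^2\le\sum_{y\notin H}\frac{\mu(y)^2}{p|H|}\cdot\frac8{\eps^2\omega(y)}\le8\sigma,\qquad\Ex\sum_{x,y}\xi_{xy}^2=\sum_{y\notin H}\frac{\mu(y)^2}{p|H|}\le\sigma.
\]
By Markov's inequality, both random quantities are at most $C\sigma$ with probability at least $1-\eta/3$. By Cauchy--Schwarz, $\Xi(f)^2\le\cE(f)\sum\xi_{xy}^2$ and $\mu(f)^2\le(d/\Omega)\sum_Vf^2$. Therefore, for all $f$ simultaneously,
\[
\bar f^{\,2}\le C\sigma\Big(\cE(f)+\eps^2\sum_Vf^2\Big).
\]
Take $f=\min\{(h-z/2)_+,z/2\}$. Then $\bar f\ge z/4$ and $\cE(f)\le z/2$. Corollary~\ref{cor:pot}(i) gives $\eps^2\sum_Vf^2\le\eps^2z^2|\{h\ge z/2\}|\le Cz$. Hence $z\le C\sigma$, as required.
\end{proof}

\section{Lower bounds}\label{sec:lower}

We prove Theorem~\ref{thm:lower} by three constructions. The first gives $\min\{D,L\}L^2$. This suffices when $D\le\ell L$, since the first term of $F(D)$ then dominates. For $D>\ell L$, the second construction gives $D/\eps^2$, and the third gives $D\ell/(\eps^2\kappa)$ when $\kappa/\ell$ is small.

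The standard lower bound by the relaxation time \cite[Chapters~12 and~13]{LP} says that, for every nonconstant $f$,
\begin{equation}\label{eq:rel}
\Tm(\pG)+1\ge c\,\frac{\min_z\sum_v\deg(v)(f(v)-z)^2}{\cE(f)}.
\end{equation}

\subsection{Lollipops}

Let $s=\lfloor L/8\rfloor$. A \emph{lollipop} consists of a head and a tail, each with $s$ vertices. The head is the $D$-th power of a path, and the tail is a path joined by an edge to one end of the head. Form $G$ by joining the free ends of $\lfloor(n-1)/(2s)\rfloor$ disjoint lollipops to a common vertex, and attach any remaining vertices to it as leaves. This graph is $D$-degenerate.

There are at least $\eps n/\ell$ lollipops. Each of them meets no edge of $R$ with probability at least $(1-p)^{2sn}\ge(\eps n)^{-1/2}$. For two lollipops, these events are correlated by a factor $(1-p)^{-4s^2}=1+o(1)$. By Chebyshev's inequality, a.a.s.\ at least two lollipops meet no edge of $R$.

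On one of them, let $f$ increase in unit steps along the tail and equal $s$ on the head. Use the negatives of these values on the other, and put $f=0$ elsewhere. Then $\cE(f)=2s$, and each head has at least $cs\min\{D,s\}$ edges. So~\eqref{eq:rel} gives $\Tm(\pG)\ge c\min\{D,L\}L^2$.

\subsection{Two cliques}\label{sec:two}

In the remaining constructions, $V=U\cup W$. Here $G[U]$ is a path, and $W$ is a union of disjoint cliques of order $s\ge\lambda:=\lceil1/\eps\rceil$. At most two edges of $G$ leave each clique.

\begin{lemma}\label{lem:paths}
Suppose that $\deg_G\le2$ on $U$. Then the expected number of paths of $\pG$ that start at a given vertex and have at most $i$ vertices in $U$ and at most $j$ in $W$ is at most $2(i+j)(1+2\eps)^i(4s)^j$. For $j=0$, the assumption on degrees is not needed.
\end{lemma}

\begin{proof}
A path in the complete graph with $t$ edges outside $G$ is present with probability $p^t$. Give it weight $p^t$ if its last edge is in $G$, and weight $2p^t$ otherwise, including the trivial path. The one-step extensions of a path ending in $U$ have total weight at most $1+2\eps$ times its own. For a path ending in $W$, the factor is at most $s+2+2\eps\le4s$.

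Now divide the weight of each path by the product of these factors over its non-final vertices. By induction, the resulting weights of the paths of any fixed length sum to at most $2$. Summing over the length proves the bound. For $j=0$, run the same argument in $\pG[U]$.
\end{proof}

In particular, a ball of radius $2\lambda$ in $\pG[U]$ has expected size at most $C\lambda$.

For a clique $K$ and $v\in U$, let $d_K(v)$ be the length of a shortest path from $K$ to $v$ whose other vertices all lie in $U$. Put $d_K=0$ on $K$ and $d_K=\infty$ on the other cliques. Define
\[
B_K=\{v\in U:d_K(v)\le2\lambda\},\qquad f_K=\min\{1,(2-d_K/\lambda)_+\}.
\]
The edges between $K$ and $U$ are independent of $\pG[U]$, so $\Ex|B_K|\le C\lambda(2+\eps s)\le Cs$. Let $X_K$ and $Y_K$ count the edges of $R$ and of $G$, respectively, between $K\cup B_K$ and $W\setminus K$. The set $B_K$ depends only on pairs inside $K\cup U$. Assuming~\eqref{eq:sparse} for the first inequality, we get
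\begin{equation}\label{eq:fK}
\cE(f_K)\le3\eps^2|B_K|+X_K+Y_K,\qquad\Ex X_K\le Csp|W|.
\end{equation}

Now let $\ell L<D\le D^*$, and let $s=\lfloor\delta D\rfloor$ for a small constant $\delta=\delta(\eta)$. Then $s\le2\delta n$. Take two cliques $K$ and $K'$ of order $s$, and join $K$ by one edge to an end of $U$. By averaging, some $v\in U$ satisfies $\Pr(v\in B_K)\le Cs/n\le C\delta$. Join $K'$ to $v$ by one edge; this does not change $B_K$. The graph is connected and $D$-degenerate, and $Y_K=0$ with probability at least $1-C\delta$.

If $\eps n\ge\sqrt{n/\eps}$, then $s\le2\eps n$, so $\Ex X_K\le Cps^2\le C\eps^2s$. Otherwise $ps^2\le4\delta^2$, so $X_K=0$ with probability at least $1-C\delta^2$. In both cases, with probability at least $1-\eta$ we have $\cE(f_K)\le C(\eta)\eps^2s$. Since $f_K=1$ on $K$ and $f_K=0$ on $K'$, inequality~\eqref{eq:rel} gives
\[
\Tm(\pG)\ge c(\eta)D/\eps^2.
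\]

\noindent\textbf{Remark.} Suppose that $\eps\le n^{-1/3}$, and take instead $s=\lceil A\sqrt{n/\eps}\rceil$ for a large constant $A$. With probability at least $1/2$, we have $|B_K|\le Cs$ and $Y_K=0$. Given this, $X_K=0$ with probability at least $e^{-CA^2}$. So $\Tm(\pG)\ge cAD^*/\eps^2$ with probability bounded away from zero. In this range, the constant in Theorem~\ref{thm:all} must therefore depend on $\eta$.

\subsection{Many cliques}

Fix a small $\delta=\delta(\eta)$. It remains to treat the case $D>\ell L$ and $\kappa<\delta\ell$. Here
\[
\kappa=\Lambda+\sqrt{\Lambda/\eps},\qquad\eps\ge\ell^{-2},\qquad\log n\le2\ell,\qquad\eps^{-2}\le\ell^2/\eps\le D\le n^\delta.
\]
Start with a path on $n$ vertices, and turn each of its first $m=\lfloor n/(2\kappa D)\rfloor$ consecutive blocks of $s=D$ vertices into a clique. This graph $G$ is $D$-degenerate. It satisfies $|W|\le n/\kappa$, $\vol\ge cnD/\kappa$, and $Y_K\le3$ for every clique $K$.

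A.a.s.\ \eqref{eq:sparse} holds and $R$ has maximum degree at most $\ell$. All expectations below are restricted to this event. We will show that a stationary walk visits too few parts of the graph to mix by time
\[
t=\lfloor\delta D\ell/(\eps^2\kappa)\rfloor.
\]

\begin{lemma}\label{lem:hit}
If $f=1$ on $A$, then the stationary lazy walk visits $A$ by time $t\ge1$ with probability at most $e\,(\pi(f^2)+t\cE(f)/\vol)$.
\end{lemma}

\begin{proof}
Let $z=t/(t+1)$, let $\tau_A$ be the hitting time of $A$, and put $\phi(x)=\Ex_xz^{\tau_A}$. Then $\phi=1$ on $A$ and $(I-zP)\phi=0$ outside $A$. So $\phi$ minimizes $\langle f,(I-zP)f\rangle_\pi$ among the functions equal to $1$ on $A$, and the minimum is $(1-z)\pi(\phi)$. Since $\langle f,(I-zP)f\rangle_\pi=(1-z)\pi(f^2)+z\cE(f)/(2\vol)$, we get $\pi(\phi)\le\pi(f^2)+t\cE(f)/\vol$. The probability in question is at most $z^{-t}\pi(\phi)\le e\pi(\phi)$.
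\end{proof}

Put $\widehat K=\{v:d_K(v)\le\lambda\}$, and call a vertex \emph{far} if it lies in no $\widehat K$. For a far vertex $v$, the ball of radius $\lambda$ around $v$ lies in $U$. Let $f_v=(1-\operatorname{dist}(v,\cdot)/\lambda)_+$. By Lemma~\ref{lem:paths} and~\eqref{eq:fK},
\[
\Ex\sum_{v\text{ far}}\cE(f_v)\le C\eps n,\qquad\Ex\sum_K\cE(f_K)\le Cm\Big(\eps^2D+\frac{\eps D}\kappa+1\Big)\le\frac{C\eps^2n}\Lambda.
\]
The last inequality uses $\eps^2D\ge1$, $\kappa\ge\Lambda$ and $\kappa^2\ge\Lambda/\eps$. Vertices of $U$ have degree at most $\ell+2$, so also
\[
\Ex\sum_{v\text{ far}}\pi(f_v^2)\le\frac{C\ell\lambda\kappa}D\le C,\qquad\Ex\sum_K\pi(f_K^2)\le1+\frac{C\ell}D\le C.
\]

Run the stationary walk $(Z_s)$ until time $t$. Let $N_1$ be the number of far vertices it visits, and $N_2$ the number of sets $\widehat K$ it visits. Since $t/\vol\le C\delta\ell/(\eps^2n)$, Lemma~\ref{lem:hit} gives
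\[
\Ex[\eps N_1+\Lambda N_2]\le C(\Lambda+\delta\ell)\le C\delta\ell.
\]
So $\eps N_1+\Lambda N_2\le\sqrt\delta\,\ell$ with probability at least $1-C\sqrt\delta-o(1)$, taken over both the graph and the walk.

Any two vertices of $\widehat K$ are joined by a path with at most $2\lambda$ vertices in $U$ and at most two in $W$. Follow the trajectory of the walk. On entering a set $\widehat K$, use such a path to skip to the last visit to that set, and then erase loops. This joins $Z_0$ to $Z_t$ by a path with at most $N_1+2\lambda N_2$ vertices in $U$ and at most $2N_2$ in $W$.

Let $\mathcal B(x)$ be the set of endpoints of the paths from $x$ that have at most $5\sqrt\delta\,\ell/\eps$ vertices in $U$ and at most $2\sqrt\delta\,\ell/\Lambda$ in $W$. We have shown that
\[
\Pr(Z_t\in\mathcal B(Z_0))\ge1-C\sqrt\delta-o(1).
\]
By Lemma~\ref{lem:paths}, $\Ex|\mathcal B(x)|\le C\ell^3e^{14\sqrt\delta\ell}\le\sqrt n$. Since $\max\pi\le C\ell/n$, it follows that $\Ex\sum_x\pi(x)\pi(\mathcal B(x))=o(1)$.

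For any graph with $\Tm(\pG)\le t$, the walk has $Z_t\in\mathcal B(Z_0)$ with probability at most $\frac14+\sum_x\pi(x)\pi(\mathcal B(x))$. Hence
\[
\Pr(\Tm(\pG)\le t)\le C\sqrt\delta+o(1)\le\eta.
\]
This completes the proof of Theorem~\ref{thm:lower}.\hfill\qed

\section{Concluding remarks}\label{sec:end}

The upper bound in Theorem~\ref{thm:fixed} also holds for every fixed $\eps>1$, and so it contains the mixing theorem of~\cite{KRS} in full. To see this, write $R=R'\cup R''$ with $R'\sim G(n,1/n)$ and $R''$ independent. The graph $G\cup R''$ a.a.s.\ has degeneracy $O(D+\eps)$, by \cite[Section~2]{KRS}, and we apply the theorem to this base graph and $R'$. We have not treated the denser regime $\eps\to\infty$.

Our results concern the worst starting vertex. For a uniformly chosen start, the bound $O(\log n)$ of~\cite{EMPS} holds for fixed $D$ and $\eps$. The lollipops that meet no random edge contain a vanishing fraction of the vertices, which suggests that the first term of $F(D)$ can be reduced for such a start. It would be interesting to find the optimal bound in that setting.

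\end{document}
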